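\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\KPl}{\mathrm{KP}\ell}
\newcommand{\KPN}{\mathrm{KP}\Pi_{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}

\title{Recursively Mahlo operations iterated along search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arai showed that the set theory $\KPN$ for $\Pi_{N}$-reflection is
proof-theoretically reducible to iterations of the lowest recursively Mahlo
operation along a tower of exponential orderings. He derived this from an
ordinal analysis of $\KPN$ and a wellfoundedness proof for its notation system.

We give a direct proof, without ordinal notations, cut elimination or
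distinguished sets. The orderings are built from trees of attempts to construct
a transitive model, and each level of the tower is handled by one
$\in$-induction. The proof gives conservativity for all $\Sigma_{1}$-sentences.
\end{abstract}

We write $V$ for the universe of discourse and $L$ for the class of
constructible sets. An \emph{admissible set} is a transitive model of
$\mathrm{KP}\omega$. The theory $\KPl$ consists of Extensionality, Pair, Union,
Infinity, $\Delta_{0}$-Separation, the full Foundation schema, and the axiom
that every set belongs to an admissible set. A \emph{universe} is a transitive
model of $\KPl$. For a nonempty transitive class this is a $\Pi_{2}$ condition:
any two sets lie in a common admissible set. The letters $P,Q,R$ denote
universes, which are sets unless we say otherwise. Sentences may contain
natural numbers as parameters. We argue in $\KPl$ when no other theory is named.

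Let $i\geq 2$, and let $\mathcal{X}$ be a class of universes. The
$\Pi_{i}$-recursively Mahlo operation is given by
\[
\begin{array}{rcl}
P\in M_{i}(\mathcal{X}) & :\Leftrightarrow &
\mbox{for every $\Pi_{i}$-formula $\theta$ and every $u\in P$ with
$P\models\theta(u)$,}\\
&& \mbox{there is a $Q\in\mathcal{X}\cap P$ with $u\in Q\models\theta(u)$.}
\end{array}
\]
We write $M_{i}$ when $\mathcal{X}$ is the class of all universes. Members of
$M_{i}$ are admissible. The theory $\KPN$ is $\mathrm{KP}\omega$ with
$\Pi_{N}$-reflection. For $N\geq 3$ it is equivalent to $\KPl+(V\in M_{N})$.

The operation is iterated along a definable relation $\prec$ on $\omega$ by
\[
P\in M_{i}(a;\prec) :\Leftrightarrow
P\in M_{i}(M_{i}(b;\prec)) \mbox{ for all $b$ such that } P\models b\prec a.
\]
This is an $\in$-recursion on $P$. It does not require $\prec$ to be
wellfounded, and its result is $\Delta_{1}$ and absolute between universes. For
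$\Sigma_{2}$ relations $\prec$, both $P\in M_{i}(a;\prec)$ and
$P\in M_{i}(M_{i}(a;\prec))$ are expressed in $P$ by $\Pi_{i+1}$-formulas.
These formulas also give the meaning of the two assertions for $P=V$.

Arai \cite{A09} asked which iterations of $M_{2}$ match the strength of $\KPN$.
His answer, restated in Theorem \ref{th:main} below, is a tower of exponential
orderings whose coefficients come from the wellfounded parts of $\Sigma_{1}$
relations. Our aim is to prove it directly. The idea is that if an instance of
$\Pi_{i+1}$-reflection fails in $P$, then $P$ regards the search tree for the
missing witness as wellfounded. The root of this tree is therefore a legitimate
coefficient in $P$, and a term of the exponential ordering can be read as a
stack of unfinished searches.

Only the following standard facts are taken from the literature
\cite{Barwise75,Devlin84,Jaeger86}. They are available in $\KPl$.
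\begin{itemize}
\item[(F1)] Satisfaction in set structures is $\Delta_{1}$ over admissible sets
and universes. For each $i\geq 1$ there is a $\Pi_{i}$ truth definition for
$\Pi_{i}$-formulas that is correct in all universes.
\item[(F2)] A relation on $\omega$ that belongs to a universe $P$ is wellfounded
below $x$ iff it is so in $P$, iff $P$ contains a rank function witnessing this.
Hence every $\Pi^{1}_{1}$-sentence is equivalent to a $\Sigma_{1}$-sentence.
\item[(F3)] $L$ and its wellordering $<_{L}$ have $\Sigma_{1}$ definitions that
are correct in admissible sets and universes. If $A$ is admissible, or is a
universe, then so is $L^{A}=L_{o(A)}$, where $o(A)$ is the set of ordinals in
$A$. For limit $\lambda$, every $\Sigma_{1}$-elementary substructure of
$L_{\lambda}$ is isomorphic to some $L_{\sigma}$ with $\sigma\leq\lambda$.
\end{itemize}

\section{Iterations of the operations $M_{i}$ along towers}

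This section defines the towers and shows that $\KPN$ can iterate the Mahlo
operations along them. The definitions and results are those of \cite{A09}. The
proof is a shortened form of the double induction in \cite[Lemma 3.2]{A09}.

\begin{definition}\label{df:basic}
{\rm
\begin{enumerate}
\item For a $\Sigma_{1}$ relation $<$ on $\omega$, $x\in W(<)$ means that there
is no admissible set $A$ for which $<^{A}$ has an infinite descending sequence
starting from $x$. This is a $\Pi_{1}$-formula.
\item $TI(a,\prec)$ is the schema
\[
\forall x\in\omega\,[\forall y\prec x\,F(y)\to F(x)]\to\forall x\prec a\,F(x),
\]
and $TI(a,\prec,\Pi_{n})$ is its restriction to $F\in\Pi_{n}$. The relation
$\prec$ is \emph{almost wellfounded} in $\KPl$ if $\KPl\vdash TI(a,\prec)$ for
each $a\in\omega$.
\item A theory is \emph{proof-theoretically reducible} to another if it is a
$\Pi^{1}_{1}$-conservative extension of it, provably in elementary arithmetic
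EA.
\end{enumerate}
}
\end{definition}

By (F2),
\begin{equation}\label{eq:W}
P\models x\in W(<) \ \Leftrightarrow\
\mbox{$<^{A}$ is wellfounded below $x$ for all admissible $A\in P$.}
\end{equation}
Suppose that this holds. Since $\Sigma_{1}$-formulas persist upwards, $<^{Q}$ is
then wellfounded below $x$ for every $Q\in P$, and $P\models y\in W(<)$ whenever
$P\models y<x$.

\begin{definition}\label{df:tower}
{\rm
Let $N\geq 3$, and let $<_{2},\ldots,<_{N-1}$ be $\Sigma_{1}$ relations on
$\omega$. We define $D_{i}\subseteq\omega$ and a relation $\prec_{i}$ on $D_{i}$
by downward recursion on $i$.
\begin{enumerate}
\item $D_{N-1}$ is $\omega$, and $\prec_{N-1}$ is $<_{N-1}$.
\item For $2\leq i\leq N-2$, $D_{i}$ consists of the codes of formal sums
\[
\pi^{b_{0}}x_{0}+\cdots+\pi^{b_{m-1}}x_{m-1}\qquad(m\geq 0)
\]
with $b_{j}\in D_{i+1}$, $b_{j+1}\prec_{i+1}b_{j}$ and $x_{j}\in W(<_{i})$.
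Here $+$ is concatenation, and the empty sum is written $0$.

For $\alpha,\beta\in D_{i}$, $\alpha\prec_{i}\beta$ holds iff $\alpha$ is a
proper initial segment of $\beta$, or $\alpha=\gamma+\pi^{b}x+\alpha'$ and
$\beta=\gamma+\pi^{c}y+\beta'$, where either $b\prec_{i+1}c$, or $b=c$ and
$x<_{i}y$.
\item For $\alpha\in D_{N-1}$, $\alpha\ll a$ means $\alpha<_{N-1}a$. For
$\alpha\in D_{i}$ with $i<N-1$, it means that $b\ll a$ for all exponents $b$ of
$\alpha$.
\end{enumerate}
We abbreviate $M_{i}(\alpha;\prec_{i})$ to $M_{i}(\alpha)$.
}
\end{definition}

In the notation of \cite{A09}, $\prec_{2}$ is $<_{TW}$, $D_{2}$ is
$dom(<_{TW})$, and $\alpha\ll a$ is $\alpha<a$. Each of $\alpha\in D_{i}$ and
$\alpha\prec_{i}\beta$ is the conjunction of a $\Sigma_{1}$-formula and a
$\Pi_{1}$-formula. So it is $\Pi_{2}$, and can be added to any formula that we
reflect.

\medskip\noindent
{\bf Remark}.
In \cite{A09} the reflecting sets are arbitrary transitive sets containing
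$\omega$, and $W(<)$ is defined by descending sequences for $<$ itself. Neither
difference matters. Being a universe is $\Pi_{2}$, so it too can be added to
every reflected formula. Our formula for $W(<)$ is the $\Pi_{1}$ normal form of
the other one: the two agree in admissible universes by $\Sigma$-reflection, and
both persist downwards. As every universe that reflects is admissible, an
$\in$-induction shows that for $\alpha\in D_{i}$ the assertion
$V\in M_{i}(M_{i}(\alpha))$ means the same under both conventions.

\begin{lemma}\label{lem:up}
Let $2\leq i\leq N-2$ and $P\in M_{i+1}(M_{i+1}(c))\cap M_{i}(\beta)$. Suppose
that $P\models\beta+\pi^{c}x+\gamma\in D_{i}$ and that $<_{i}^{P}$ is
wellfounded below $x$. Then $P\in M_{i}(\beta+\pi^{c}x+\gamma)$.
\end{lemma}
\bprf
We use $\in$-induction on $P$. Call a sum \emph{low} if it is $0$ or its first
exponent $d$ satisfies $P\models d\prec_{i+1}c$. We first show that for low
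$\gamma'$,
\begin{equation}\label{eq:low}
P\in M_{i}(\beta') \ \&\ P\models\beta'+\gamma'\in D_{i}
\ \Rightarrow\ P\in M_{i}(M_{i}(\beta'+\gamma')).
\end{equation}
Let $\theta\in\Pi_{i}$ be true in $P$. The hypotheses of (\ref{eq:low}),
including lowness, are $\Pi_{i+1}$. So they hold together with $\theta$ in some
$Q\in P\cap M_{i+1}(c)$. If $\gamma'=0$, we are done. If
$\gamma'=\pi^{d}y+\gamma''$, then $Q\in M_{i+1}(M_{i+1}(d))$. Also $<_{i}^{Q}$
is wellfounded below $y$, because $P\models y\in W(<_{i})$. The induction
hypothesis gives $Q\in M_{i}(\beta'+\gamma')$, which proves (\ref{eq:low}).

Next we show $P\in M_{i}(\beta+\pi^{c}x)$ by side induction on $x$ along
$<_{i}^{P}$. In $P$, a predecessor $\delta$ of $\beta+\pi^{c}x$ is a predecessor
of $\beta$, or is $\beta+\gamma'$, or is $\beta+\pi^{c}y+\gamma'$, where
$\gamma'$ is low and $y<_{i}^{P}x$. We get $P\in M_{i}(M_{i}(\delta))$ from
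$P\in M_{i}(\beta)$ in the first case, from (\ref{eq:low}) in the second, and
from the side induction hypothesis and (\ref{eq:low}) in the third.

Finally, any further predecessor of $\beta+\pi^{c}x+\gamma$ is
$\beta+\pi^{c}x+\gamma'$ with $\gamma'$ low, and (\ref{eq:low}) applies to it.
\eprf

\begin{theorem}\label{th:up}
Let $<_{2},\ldots,<_{N-1}$ be $\Sigma_{1}$ relations on $\omega$, and let
$2\leq i\leq N-1$. Then $\KPN$ proves that for all $a\in\omega$,
\[
TI(a,<_{N-1},\Pi_{N})\ \to\
\forall\alpha\in D_{i}\,[\alpha\ll a\to
V\in M_{i}(M_{i}(\alpha))\cap M_{i}(\alpha)].
\]
\end{theorem}
\bprf
It is enough to get $V\in M_{i}(M_{i}(\alpha))$. Indeed, given
$\delta\prec_{i}\alpha$ and a true $\theta\in\Pi_{i}$, we can then reflect both
to some $Q\in M_{i}(\alpha)$, and reflect $\theta$ again inside $Q$ to a member
of $M_{i}(\delta)$.

We use downward induction on $i$. The $\Pi_{N}$-formula $V\in M_{N-1}(b)$
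implies $V\in M_{N-1}(M_{N-1}(b))$ by $\Pi_{N}$-reflection. So it is progressive
in $b$, and $TI(a,<_{N-1},\Pi_{N})$ gives the case $i=N-1$.

Let $i<N-1$. The case $\alpha=0$ just says $V\in M_{i}$, so let
$\alpha=\pi^{c}x+\gamma$, and let $\theta\in\Pi_{i}$ be true. Since $c\ll a$, we
have $V\in M_{i+1}(M_{i+1}(c))$, and this is a $\Pi_{N}$-sentence. Reflect it to
a set $P$ together with $\theta$ and $\alpha\in D_{i}$. As $x\in W(<_{i})$, the
relation $<_{i}^{P}$ is wellfounded below $x$. Lemma \ref{lem:up} with $\beta=0$
gives $P\in M_{i}(\alpha)$.
\eprf

\section{$\Pi_{N}$-reflection}

The main theorem says that for suitable relations these iterations exhaust the
strength of $\KPN$.

\begin{theorem}\label{th:main}
For each $N\geq 3$ there are transitive $\Sigma_{1}$ relations
$<_{2},\ldots,<_{N-1}$ on $\omega$, with $<_{N-1}$ almost wellfounded in $\KPl$,
such that the following holds for $2\leq k\leq N-1$. Provably in {\rm EA},
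$\KPN$ is a $\Sigma_{1}$-conservative extension of
\[
T_{k}:=\KPl+\{\forall\alpha\in D_{k}\,[\alpha\ll a\to
V\in M_{k}(M_{k}(\alpha))] : a\in\omega\}.
\]
In particular $\KPN$ is proof-theoretically reducible to $T_{k}$.
\end{theorem}

The last sentence follows from the one before it by (F2). For $k=2$ it is the
main theorem of \cite{A09}, Theorem 3.5 there, and for $k=N-1$ it is
\cite[Theorem 1.3]{A09}. The proof occupies Sections \ref{sec:trees} and
\ref{sec:proof}.

\medskip\noindent
{\bf Remark}.
Our relations differ from Arai's, which are read off from a system of ordinal
notations. The proof below does not compute the proof-theoretic ordinal of
$\KPN$. It shows that the reduction does not depend on that computation.

\section{Background and earlier proofs}

Reflecting ordinals were introduced by Richter and Aczel \cite{RA74}. The proof
of the reduction sketched in \cite{A09} rests on two long papers. In
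\cite{A15b}, proofs in $\KPN$ are analysed by ordinal diagrams with iterated
collapsing functions. In \cite{A10}, the diagrams are shown to be wellfounded by
means of distinguished classes, and the tower is extracted from them. The
ordinal analysis has since been simplified \cite{A20,A15a}, but it still needs
collapsing functions and a wellfoundedness proof for a notation system.

The closest results that avoid collapsing are also due to Arai. In \cite{A14} he
shows that $\KPN$ is $\Pi_{N}$-conservative over iterations of $M_{N-1}$ along
the initial segments of $\varepsilon_{Ord+1}$. In \cite{A19} he axiomatizes the
$\Pi_{k+1}$-consequences of $\KPN$ by ramified classes $Mh_{k}(\vec{\alpha})$.
Both proofs eliminate cuts from infinitary derivations inside an intuitionistic
fixed point theory. As he points out in \cite{A19}, for $N>3$ the classes
$Mh_{2}(\vec{\alpha})$ still involve the higher operations. So these results do
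not give a reduction to $M_{2}$ alone. Our Lemma \ref{lem:top} is a semantic
counterpart of the elimination of the reflection rule in \cite{A14}, which goes
back to Rathjen \cite{Rathjen94}. The step that removes the higher operations is
Lemma \ref{lem:stack}.

The tools of Section \ref{sec:trees} are classical. Lemma \ref{lem:names} is the
usual description of the least stable ordinal \cite[Chapter V]{Barwise75}. The
trees are a variant of Sch\"utte's deduction chains \cite{Schuette77}, and a
branch yields a model by a Henkin argument. Freund \cite{Freund19}, following
Girard's $\beta$-logic and a suggestion of Rathjen, uses search trees to produce
transitive models. Lemma \ref{lem:TI} adapts the familiar connection between bar
induction and $\omega$-model reflection, see \cite{JS99}. Trading one level of
reflection for one exponential is the pattern of Schmerl's formula
\cite{Schmerl79}. Pakhomov and Walsh \cite{PW23} use deduction chains in a
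related reduction for $\omega$-model reflection.

\section{Search trees}\label{sec:trees}

Our relations must live on $\omega$, so we first give numerical names to sets.

\subsection{Names}

Enumerate the $\Delta_{0}$-formulas in two variables as $\psi_{e}(u,v)$. Let
$\nu(e)=u$ mean that for some $v$, $\la u,v\ra$ is the $<_{L}$-least
constructible pair satisfying $\psi_{e}$. Thus $\nu$ is a partial $\Sigma_{1}$
function, and we call $e$ a \emph{name} of $\nu(e)$. For a formula $\chi(u)$ put
\[
\chi[e]\ :\equiv\ \exists u\,(\nu(e)=u)\land\forall u\,(\nu(e)=u\to\chi(u)).
\]
If $\chi$ is $\Pi_{i}$ with $i\geq 2$, then so is $\chi[e]$.

A universe is \emph{small} if it satisfies
$\forall u\,\exists e\in\omega\,(\nu(e)=u)$. This is a $\Pi_{2}$-sentence. Small
universes are levels of $L$, so they are wellordered by $\in$. In a small
universe, parameters can be replaced by their names. Hence for small $P$,
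\begin{equation}\label{eq:sent}
\begin{array}{l}
P\in M_{i}(\mathcal{X}) \mbox{ holds provided that every
$\Pi_{i}$-\emph{sentence}}\\
\mbox{true in $P$ is true in some $Q\in\mathcal{X}\cap P$.}
\end{array}
\end{equation}

\begin{lemma}\label{lem:names}
If $L^{P}$ is not small, then $P$ has an element in $M_{N}$.
\end{lemma}
\bprf
Let $H$ be the range of $\nu$ as computed in $L^{P}$. Consider a
$\Sigma_{1}$-formula with parameters in $H$ that has a solution in $L^{P}$. On
replacing the parameters by their $\Sigma_{1}$ definitions, it takes the form
$\exists v\,\psi_{e}(u,v)$, and then $\nu(e)\in H$ is a solution. So $H$ is a
$\Sigma_{1}$-elementary substructure of $L^{P}$.

By (F3) there is an isomorphism $m:H\to L_{\sigma}$ with $\sigma\leq o(P)$. If
$u=\nu(e)\in H$, then $L_{\sigma}\models\nu(e)=m(u)$, so $m(u)=u$ by
persistence. Thus $H=L_{\sigma}$. Since $L^{P}$ is not small, $H\neq L^{P}$, and
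so $H\in L^{P}$.

$H$ is a universe, as this is a $\Pi_{2}$ property of $L^{P}$. If
$H\models\theta(u)$, then $H$ witnesses in $L^{P}$ the $\Sigma_{1}$ statement
$\exists Q\,(u\in Q\models\theta(u))$, which therefore holds in $H$. Hence
$H\in M_{N}$.
\eprf

\subsection{Goals and their trees}

\begin{definition}\label{df:goal}
{\rm
Let $i\geq 2$. A \emph{system of goals of level $i$} is a recursive set of
numbers $g$, the \emph{goals}, with a recursive assignment to each $g$ of a list
of $\Sigma_{i+1}$-sentences
\[
\exists v\,\chi_{g,0}(v),\ \exists v\,\chi_{g,1}(v),\ \ldots
\qquad(\chi_{g,n}\in\Pi_{i}),
\]
the \emph{requirements} of $g$. Every list must include the \emph{Henkin
sentences}
\[
\exists v\,\forall u\,\forall w\,[\nu(e)=u\land\varphi(w,u)\to\varphi(v,u)]
\qquad(e\in\omega,\ \varphi\in\Pi_{j},\ j<i),
\]
which are true in all universes.
\begin{enumerate}
\item A \emph{model} of $g$ is a small universe satisfying all its requirements.
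\item For a sequence $s=\la e_{0},\ldots,e_{n-1}\ra$ of numbers, $C_{g}(s)$ is
the $\Pi_{i}$-sentence $\bigwedge_{m<n}\chi_{g,m}[e_{m}]$. The \emph{next
requirement} of $(g,s)$ is $\exists v\,\chi_{g,n}(v)$.
\item A \emph{node} of $g$ is a code of a triple $\la g,s,f\ra$ with
$f\in\omega$. We put $\la g,t,f'\ra\sqsubset\la g,s,f\ra$ iff either
\begin{enumerate}
\item $t=s$ and $f'<f$, or
\item $t$ properly extends $s$, and $C_{g}(t)$ holds in some small universe.
\end{enumerate}
No other numbers are related by $\sqsubset$.
\end{enumerate}
}
\end{definition}

The relation $\sqsubset$ is $\Sigma_{1}$ and transitive. The third component of
a node lets us lower the node without changing $s$. Fix a system of level $i$
for the next two lemmas.

\begin{lemma}\label{lem:step}
Let $P\in M_{i}$ be small, and let $P$ satisfy $C_{g}(s)$ and the next
requirement of $(g,s)$. Then there is a $t$ such that $P$ satisfies $C_{g}(t)$
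and $\la g,t,f'\ra\sqsubset\la g,s,f\ra$ for all $f,f'$.
\end{lemma}
\bprf
Extend $s$ to $t$ by a name of a witness for the next requirement. Then
$P\models C_{g}(t)$, and by $\Pi_{i}$-reflection $C_{g}(t)$ also holds in a
small $Q\in P$.
\eprf

The first part of the next lemma is a schema. Truth of the requirements in a
class is expressed by (F1).

\begin{lemma}\label{lem:branch}
\begin{enumerate}
\item\label{lem:branch1} If there is a definable infinite $\sqsubset$-descending
sequence of nodes of $g$, then $g$ has a definable model, possibly a proper
class.
\item\label{lem:branch2} Let $P$ be a universe, possibly $V$. If no element of
$P$ is a model of $g$, then $P\models x\in W(\sqsubset)$ for every node $x$ of
$g$.
\end{enumerate}
\end{lemma}
\bprf
1. The third components cannot decrease forever. So the second components have
as their union a definable function $h:\omega\to\omega$, and each $C_{g}(h|n)$
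holds in a small universe. Let $R_{n}$ be the least such universe. Since
$C_{g}(h|(n+1))$ implies $C_{g}(h|n)$, we have $R_{n}\subseteq R_{n+1}$. Unions
of chains preserve $\Pi_{2}$-sentences, so $R:=\bigcup_{n}R_{n}$ is a small
universe.

We claim that for $j\leq i$, every $\Pi_{j}$-formula with parameters in $R$ has
the same truth value in $R$ as in $R_{n}$ for all large $n$. This is clear for
$j=0$. Assume it for some $j<i$, and consider $\exists v\,\varphi(v,u)$ with
$\varphi\in\Pi_{j}$ and $u=\nu(e)\in R$. If this formula is true in $R$, then
its witness works in $R_{n}$ for all large $n$. Suppose that it is false in $R$.
Let the Henkin sentence for $\varphi$ and $e$ be the $m$-th requirement, and put
$v_{0}=\nu(h(m))\in R$. For all large $n$,
\[
R_{n}\models\exists v\,\varphi(v,u)\to\varphi(v_{0},u)
\quad\mbox{and}\quad
R_{n}\models\lnot\varphi(v_{0},u),
\]
the first by $C_{g}(h|n)$ and the second by the induction hypothesis. So
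$\exists v\,\varphi(v,u)$ is false in these $R_{n}$. This proves the claim.

Each $\chi_{g,m}(\nu(h(m)))$ is $\Pi_{i}$ and holds in $R_{n}$ for all $n>m$. By
the claim it holds in $R$. Thus $R$ is a model of $g$.

2. Otherwise, by (\ref{eq:W}), there are an admissible $A\in P$ and a
$\sqsubset^{A}$-descending sequence of nodes of $g$. In the construction above,
every $R_{n}$ then belongs to $A$. So the model $R$ is $L_{\lambda}$ for some
$\lambda\leq o(A)$, and $R\in P$.
\eprf

\section{Reduction proof}\label{sec:proof}

Fix $N\geq 3$. For $i=N-1,\ldots,2$ in turn we specify a system of goals of
level $i$, and let $<_{i}$ be its relation $\sqsubset$.

\subsection{The top relation}

The goals of level $N-1$ are the codes $p$ of $\KPN$-proofs of
$\Sigma_{1}$-sentences $\varphi_{p}$. The requirements of $p$ are the Henkin
sentences, the sentence $\lnot\varphi_{p}$, and
\begin{equation}\label{eq:topreq}
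\theta\to\exists Q\,(Q\models\theta)
\qquad\mbox{for all $\Pi_{N}$-sentences $\theta$.}
\end{equation}
All of these are $\Sigma_{N}$.

\begin{lemma}\label{lem:TI}
$<_{N-1}$ is almost wellfounded in $\KPl$.
\end{lemma}
\bprf
Fix a number $a$ and a formula $F$. If $a$ is not a node, it provably has no
predecessors. So let $a$ be a node of $p$. Note that $p$ is a standard proof.

Argue in $\KPl$, and suppose that $F$ is progressive but fails at some
$x_{0}<_{N-1}a$. Let $x_{n+1}$ be the least number $x<_{N-1}x_{n}$ at which $F$
fails. By the induction schema on $\omega$, this defines an infinite descending
sequence. Lemma \ref{lem:branch}.\ref{lem:branch1} gives a definable model $R$
of the goal $p$. The class $R$ inherits Foundation from $V$, and it satisfies
$\Pi_{N}$-reflection by (\ref{eq:topreq}) and (\ref{eq:sent}). So every axiom
used in $p$ holds in $R$. Relativizing $p$ to $R$ gives $R\models\varphi_{p}$,
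contrary to the requirement $\lnot\varphi_{p}$.
\eprf

\begin{lemma}\label{lem:top}
Suppose that $\varphi_{p}$ is false. Then for every $s$, no small universe in
$M_{N-1}(\la p,s,2\ra)$ satisfies $C_{p}(s)$.
\end{lemma}
\bprf
Let $P$ be the least small universe that is a counterexample for some $s$. By
reflection there is a small $P'\in P\cap M_{N-1}(\la p,s,1\ra)$ satisfying
$C_{p}(s)$.

The next requirement of $(p,s)$ holds in $P$ or in $P'$. Indeed, the Henkin
sentences and the true $\Pi_{1}$-sentence $\lnot\varphi_{p}$ hold in both. A
requirement (\ref{eq:topreq}) holds in $P'$ if $P'\models\lnot\theta$, and it
holds in $P$, with witness $P'$, if $P'\models\theta$.

Let $Q\in\{P,P'\}$ satisfy the next requirement. We have
$Q\in M_{N-1}(\la p,s,f\ra)$ for some $f\geq 1$. This node has the predecessor
$\la p,s,0\ra$, so $Q\in M_{N-1}$. By Lemma \ref{lem:step} there is a $t$ such
that $Q$ satisfies $C_{p}(t)$ and $\la p,t,2\ra<_{N-1}\la p,s,f\ra$. Reflecting
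once more, we find a small $R\in Q\cap M_{N-1}(\la p,t,2\ra)$ satisfying
$C_{p}(t)$. As $R\in P$, this contradicts the choice of $P$.
\eprf

\subsection{The lower relations}

Let $2\leq i\leq N-2$, and suppose that $<_{i+1},\ldots,<_{N-1}$ have been
defined. They determine $\prec_{i+1}$ and the classes $M_{i+1}(b)$. The goals of
level $i$ are the pairs $(b,\theta)$ of a number $b$ and a $\Pi_{i+1}$-sentence
$\theta\equiv\forall u\,\theta'(u)$, where $\theta'\in\Sigma_{i}$. The
requirements of $(b,\theta)$ are:
\begin{itemize}
\item the Henkin sentences;
\item the \emph{instances} $\forall u\,(\nu(e)=u\to\theta'(u))$ of $\theta$, for
$e\in\omega$;
\item for each goal $(c,\eta)$ of level $i$, the \emph{reflection requirement
for $(c,\eta)$},
\[
c\prec_{i+1}b\,\land\,\eta\ \to\ \exists Q\in M_{i+1}(c)\,(Q\models\eta).
\]
\end{itemize}
All of these are $\Sigma_{i+1}$. For an instance of $\theta$, note that it is
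equivalent to $\lnot((\lnot\theta')[e])$. By smallness and (\ref{eq:sent}),
\begin{equation}\label{eq:model}
\mbox{every model of $(b,\theta)$ lies in $M_{i+1}(b)$ and satisfies $\theta$.}
\end{equation}
Let $\top$ denote a fixed valid $\Pi_{i+1}$-sentence.

\begin{definition}\label{df:stack}
{\rm
A \emph{stack} is a formal sum
\[
\alpha=\pi^{b_{0}}\la g_{0},s_{0},f_{0}\ra+\cdots+
\pi^{b_{n}}\la g_{n},s_{n},f_{n}\ra,
\qquad g_{j}=(b_{j},\theta_{j}),
\]
in which $\theta_{0}$ is $\top$, $f_{n}=1$, and for each $j<n$ the next
requirement of $(g_{j},s_{j})$ is the reflection requirement for $g_{j+1}$.
A universe \emph{realizes} $\alpha$ if it is small and satisfies
\[
\alpha\in D_{i}\ \land\ \bigwedge_{j\leq n}C_{g_{j}}(s_{j}).
\]
}
\end{definition}

Realizing $\alpha$ is expressed by a $\Pi_{i}$-sentence.

\begin{lemma}\label{lem:stack}
If $\alpha$ is a stack, then no universe in $M_{i}(\alpha)$ realizes $\alpha$.
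\end{lemma}
\bprf
Let $P$ be the least small universe that is a counterexample for some stack
$\alpha$, written as in Definition \ref{df:stack}. Since
$P\models 0\prec_{i}\alpha$, we have $P\in M_{i}$.

It suffices to find a stack $\alpha'$ realized by $P$ with
$P\models\alpha'\prec_{i}\alpha$. For then $P\in M_{i}(M_{i}(\alpha'))$, so some
$Q\in P\cap M_{i}(\alpha')$ realizes $\alpha'$, contrary to the choice of $P$.
Write $\alpha|j$ for the sum of the first $j$ terms of $\alpha$.

\medskip\noindent
{\bf Case 1}. For some $j\leq n$, the next requirement of $(g_{j},s_{j})$ holds
in $P$.

Take $t$ for $(g_{j},s_{j})$ as in Lemma \ref{lem:step}, and put
\[
\alpha'=\alpha|j+\pi^{b_{j}}\la g_{j},t,1\ra.
\]
In $P$ the new coefficient is $<_{i}$-below $\la g_{j},s_{j},f_{j}\ra$, and so
it lies in $W(<_{i})$. Hence $\alpha'$ is a stack, $P$ realizes it, and
$P\models\alpha'\prec_{i}\alpha$.

\medskip\noindent
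{\bf Case 2}. For every $j\leq n$, the next requirement of $(g_{j},s_{j})$ fails
in $P$.

Then $P\models\theta_{n}$. This is trivial if $n=0$. If $n>0$, it holds because
the next requirement of $(g_{n-1},s_{n-1})$ is the reflection requirement for
$(b_{n},\theta_{n})$, and this requirement fails.

So the next requirement of $(g_{n},s_{n})$, being false in $P$, is neither a
Henkin sentence nor an instance of $\theta_{n}$. It is therefore the reflection
requirement for some goal $g=(c,\eta)$. Its failure tells us that
$P\models c\prec_{i+1}b_{n}$ and, by (\ref{eq:model}), that no element of $P$ is
a model of $g$. By Lemma \ref{lem:branch}.\ref{lem:branch2},
$P\models\la g,\emptyset,1\ra\in W(<_{i})$. Put
\[
\alpha'=\alpha|n+\pi^{b_{n}}\la g_{n},s_{n},0\ra+\pi^{c}\la g,\emptyset,1\ra.
\]
This is a stack. Since $\la g_{n},s_{n},0\ra<_{i}\la g_{n},s_{n},1\ra$, we have
$\alpha'\in D_{i}$ and $\alpha'\prec_{i}\alpha$ in $P$. As $C_{g}(\emptyset)$ is
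the empty conjunction, $P$ realizes $\alpha'$.
\eprf

\subsection{Proof of Theorem \ref{th:main}}

The preceding lemmas concern small universes. To apply them we pass to $L$.

\begin{lemma}\label{lem:L}
Let $2\leq k\leq N-1$. If $P\in M_{k}(\alpha)$, then $L^{P}\in M_{k}(\alpha)$.
\end{lemma}
\bprf
Let $A$ be an admissible set or a universe. Then $A$ and $L^{A}$ have the same
small universes as elements, so they interpret each $<_{i}$ in the same way. By
(\ref{eq:W}) and (F3), $P$ and $L^{P}$ also agree on each $W(<_{i})$. Hence they
agree on $\prec_{k}$.

Now use $\in$-induction on $P$. Suppose that $L^{P}$ satisfies
$\beta\prec_{k}\alpha$ and a $\Pi_{k}$-formula $\theta(u)$. Then
$P\in M_{k}(M_{k}(\beta))$, and the $\Pi_{k}$-formula
$u\in L\land\theta^{L}(u)$ holds in $P$. So it holds in some
$Q\in P\cap M_{k}(\beta)$. We get $u\in L^{Q}\models\theta(u)$ and
$L^{Q}\in L^{P}$, and $L^{Q}\in M_{k}(\beta)$ by the induction hypothesis.
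\eprf

The relations $<_{i}$ are $\Sigma_{1}$ and transitive, and $<_{N-1}$ is almost
wellfounded in $\KPl$ by Lemma \ref{lem:TI}. Hence by Theorem \ref{th:up},
$\KPN$ proves every axiom of $T_{k}$.

Conversely, let $p$ be a $\KPN$-proof of a $\Sigma_{1}$-sentence $\varphi$. Put
$a=\la p,\emptyset,3\ra$ and
\[
\alpha_{N-1}=\la p,\emptyset,2\ra,\qquad
\alpha_{i}=\pi^{\alpha_{i+1}}\la(\alpha_{i+1},\top),\emptyset,1\ra
\quad(2\leq i\leq N-2).
\]
Argue in $T_{k}$, and assume that $\varphi$ is false. We show by downward
induction on $i$ that
\begin{equation}\label{eq:final}
\begin{array}{l}
\alpha_{i}\in D_{i} \mbox{ holds in $V$ and in every universe, and}\\
\mbox{no small universe belongs to } M_{i}(\alpha_{i}).
\end{array}
\end{equation}
For $i=N-1$ this is Lemma \ref{lem:top} with $s=\emptyset$. Assume it for $i+1$.
By (\ref{eq:model}), no set is a model of the goal $(\alpha_{i+1},\top)$. So by
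Lemma \ref{lem:branch}.\ref{lem:branch2}, $\alpha_{i}\in D_{i}$ holds in $V$ and
in every universe. Thus $\alpha_{i}$ is a stack that every small universe
realizes, and Lemma \ref{lem:stack} completes the induction.

Since $\alpha_{k}\in D_{k}$ and $\alpha_{k}\ll a$, the axiom of $T_{k}$ for $a$
yields a set $P\in M_{k}(\alpha_{k})$. Then $L^{P}\in M_{k}(\alpha_{k})$ by
Lemma \ref{lem:L}, so $L^{P}$ is not small by (\ref{eq:final}). By Lemma
\ref{lem:names} there is a set $R\in M_{N}$. This is a transitive model of
$\KPN$, and relativizing $p$ to it gives $R\models\varphi$. As $\varphi$ is
$\Sigma_{1}$, it is true, a contradiction. Hence $T_{k}\vdash\varphi$.

It remains to check that all this can be verified in EA. For fixed $N$ and $k$,
the $T_{k}$-proof of $\varphi$ is assembled from finitely many fixed proofs,
proofs of elementary syntactic facts about $p$ and $a$, the Tarski biconditional
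for $\varphi$, and the relativization of $p$ to a set. The proofs of
$TI(a,<_{N-1})$ and of the axioms of $T_{k}$ are assembled in the same way, with
the formula $F$ substituted in a fixed schema and a relativization to a class.
These are elementary operations on proofs, and EA proves their correctness.
\hspace*{\fill}$\Box$

\end{document}
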